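\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,latexsym}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{note}[definition]{Note}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Uq}{U_q(\mathfrak{sl}_2)}
\newenvironment{pf}[1][Proof]{\noindent{\it #1:}}{\hfill$\Box$\par\bigskip}

\begin{document}
\title{Dual polar graphs and $U_q(\mathfrak{sl}_2)$, one point at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ denote a dual polar graph and let $T$ denote its subconstituent algebra at a vertex.
Worawannotai showed that every irreducible $T$-module carries a Leonard system of dual $q$-Krawtchouk type, that $\Uq$ acts on the standard module of $\Gamma$ in two ways, and that either action together with the center of $T$ generates $T$.
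We give a short elementary proof of these theorems and of his other main results.
The original proof starts from published formulas for all the irreducible $T$-modules.
Ours starts from one count, which describes the projection of $\Gamma$ onto the vertices containing a given isotropic point.
Summing over the points of the base vertex gives two central elements of $T$, and these determine the form of every irreducible $T$-module.
The argument treats the six families of dual polar graphs at once.
It needs neither the classification of Leonard systems nor the representation theory of $\Uq$.
\end{abstract}

\section{Introduction}

In \cite{W} Worawannotai linked a family of graphs, a quantum group, and a family of pairs of linear maps.
These are the dual polar graphs, the algebra $\Uq$, and the Leonard systems of dual $q$-Krawtchouk type.
His main results are the seven theorems \cite[Theorems~1.4--1.10]{W}, and our purpose is to give a simpler proof of them.
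We first introduce the objects and state the theorems, merging those that come in pairs.
After that we discuss the earlier work and our method.

Throughout, $q$ denotes a nonzero complex number with $q^2\neq1$.

\begin{definition}\label{def:ls}\rm\cite{LS99}
Let $W$ be a complex vector space of dimension $d+1$.
Suppose that $A,A^*\in{\rm End}(W)$ have mutually distinct eigenvalues $\{\theta_i\}_{i=0}^d$ and $\{\theta^*_i\}_{i=0}^d$, respectively, with corresponding primitive idempotents $\{E_i\}_{i=0}^d$ and $\{E^*_i\}_{i=0}^d$.
Then $\Phi=(A;\{E_i\}_{i=0}^d;A^*;\{E^*_i\}_{i=0}^d)$ is a {\em Leonard system} on $W$ if the products $E_iA^*E_j$ and $E^*_iAE^*_j$ are zero for $|i-j|>1$ and nonzero for $|i-j|=1$.
\end{definition}

The dual $q$-Krawtchouk type is defined in Section \ref{sec:ls}.
A Leonard system of this type has five parameters $h,h^*,\kappa,\kappa^*,\upsilon$, the last three nonzero, and
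\begin{equation}\label{eq:eig}
\theta_i=h+\kappa q^{d-2i}+\upsilon q^{2i-d},\qquad
\theta^*_i=h^*+\kappa^*q^{d-2i}\qquad(0\le i\le d).
\end{equation}

\begin{definition}\label{def:uq}\rm\cite{ITW}
The $\C$-algebra $\Uq$ is generated by $x,y,z$ and an inverse of $z$, subject to
\[
qxy-q^{-1}yx\;=\;qyz-q^{-1}zy\;=\;qzx-q^{-1}xz\;=\;(q-q^{-1})1.
\]
\end{definition}

\begin{theorem}\label{thm:lsu}{\rm\cite[Theorems~1.4, 1.5]{W}}
Let $\Phi$ be a Leonard system on $W$ of dual $q$-Krawtchouk type with parameters $h,h^*,\kappa,\kappa^*,\upsilon$, and let $\epsilon\in\{1,-1\}$.
For each of {\rm(i), (ii)} below, $W$ has a $\Uq$-module structure in which the stated equations hold.
\begin{enumerate}
\item[\rm(i)] $A=h1+\epsilon\kappa x+\epsilon\upsilon y$ and $A^*=h^*1+\epsilon\kappa^*z$.
\item[\rm(ii)] $A=h1+\epsilon\kappa y+\epsilon\upsilon x$ and $A^*=h^*1+\epsilon\kappa^*z$.
\end{enumerate}
Each structure is unique, unless $d=1$ and $q^2=-1$.
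\end{theorem}

The exception is not mentioned in \cite{W}, but uniqueness is false in that case; see Note \ref{note:exc}.
It does not arise for the graphs, to which we now turn.

Let $b$ be a prime power, and whenever a graph is under discussion take $q^2=b$.
Consider a vector space over $\F_b$ with a nondegenerate symplectic, quadratic, or Hermitean form of Witt index $D\geq1$.
There are six types, each with a constant $e$:
\begin{center}
\begin{tabular}{c|cccccc}
type & $C_D(b)$ & $B_D(b)$ & $D_D(b)$ & $^2D_{D+1}(b)$ & $^2A_{2D}(\sqrt b)$ & $^2A_{2D-1}(\sqrt b)$\\ \hline
$e$ & $1$ & $1$ & $0$ & $2$ & $3/2$ & $1/2$
\end{tabular}
\end{center}
Call a subspace {\em isotropic} if the form restricts to zero on it.
The maximal isotropic subspaces all have dimension $D$.
They form the vertex set $X$ of the {\em dual polar graph} $\Gamma$, two of them being adjacent when they meet in dimension $D-1$.
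Write $\partial$ for the distance in $\Gamma$.
The {\em standard module} is $V=\C^X$, with the usual basis $\{\hat v\}_{v\in X}$.

Let $A$ denote the adjacency matrix of $\Gamma$, let $\theta_0>\cdots>\theta_D$ be its eigenvalues, and let $E_0,\ldots,E_D$ be the corresponding primitive idempotents.
Fix a base vertex $o\in X$.
Let $E^*_i$ denote the diagonal projection onto the span of the $\hat v$ with $\partial(o,v)=i$.
The {\em dual adjacency matrix} $A^*$ is diagonal, with $(v,v)$-entry $|X|(E_1)_{ov}$.
We will use the following textbook facts \cite[Sections~8.4, 9.4]{bcn}.
\begin{description}
\item[(F1)] An isotropic subspace of dimension $D-1$ lies in exactly $b^e+1$ vertices.
\item[(F2)] $\partial(u,v)=D-\dim(u\cap v)$ for $u,v\in X$.
\item[(F3)] $\theta_i=h+\kappa q^{D-2i}+\upsilon q^{2i-D}$ and $A^*=\sum_{i=0}^D(h^*+\kappa^*q^{D-2i})E^*_i$, where
\[
h=\frac{1-b^e}{b-1},\qquad \kappa=\frac{b^eq^D}{b-1},\qquad \upsilon=-\frac{q^D}{b-1},
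\]
and $h^*,\kappa^*$ are scalars with $\kappa^*\ne0$.
\end{description}

The {\em subconstituent algebra} $T$ is the algebra generated by $A,A^*$ \cite{sub1}.
It contains all the $E_i$ and $E^*_i$.
Since $A,A^*$ are real and symmetric, $T$ is semisimple and $V$ is a direct sum of irreducible $T$-modules.
Let $W\subseteq V$ be an irreducible $T$-module.
Its {\em endpoint} $r$ is the least $i$ with $E^*_iW\neq0$, and its {\em dual endpoint} $t$ is the least $i$ with $E_iW\ne0$.
Its {\em diameter} $d$ is one less than the number of $i$ with $E^*_iW\ne0$.

\begin{theorem}\label{thm:lsw}{\rm\cite[Theorem~1.6]{W}}
For every irreducible $T$-module $W$, with $r,t,d$ as above, the sequence
$(A|_W;\{E_{t+i}|_W\}_{i=0}^d;A^*|_W;\{E^*_{r+i}|_W\}_{i=0}^d)$
is a Leonard system of dual $q$-Krawtchouk type.
\end{theorem}

Isomorphic irreducible $T$-modules have the same $r,t,d$.
Therefore suitable linear combinations $\Upsilon,\Psi$ of the central primitive idempotents of $T$ act on each $W$ as the scalars $q^{r+t+d-D}$ and $q^{r-t}$, respectively.
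These two elements are central and invertible in $T$.

\begin{theorem}\label{thm:uv}{\rm\cite[Theorems~1.7, 1.8]{W}}
Take $h,h^*,\kappa,\kappa^*,\upsilon$ from {\rm(F3)}.
For each of {\rm(i), (ii)} below, $V$ has exactly one $\Uq$-module structure in which the stated equations hold.
\begin{enumerate}
\item[\rm(i)] $A=h1+\kappa\Upsilon^{-1}\Psi x+\upsilon\Upsilon\Psi^{-1}y$ and $A^*=h^*1+\kappa^*\Upsilon^{-1}\Psi^{-1}z$.
\item[\rm(ii)] $A=h1+\kappa\Upsilon^{-1}\Psi y+\upsilon\Upsilon\Psi^{-1}x$ and $A^*=h^*1+\kappa^*\Upsilon^{-1}\Psi^{-1}z$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:gen}{\rm\cite[Theorem~1.9]{W}}
For either structure in Theorem \ref{thm:uv}, the image of $\Uq$ in ${\rm End}(V)$ lies in $T$.
This image and $\Upsilon^{\pm1},\Psi^{\pm1}$ generate $T$.
\end{theorem}

The last theorem concerns the lowering, flattening, and raising matrices
\[
L=\sum_{i=1}^DE^*_{i-1}AE^*_i,\qquad F=\sum_{i=0}^DE^*_iAE^*_i,\qquad R=\sum_{i=1}^DE^*_iAE^*_{i-1},
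\]
along with $K=\sum_{i=0}^Db^{-i}E^*_i$.
We have $A=L+F+R$ and $A^*=h^*I+\kappa^*q^DK$, so these four matrices generate $T$.
Writing $\top$ for transpose, we have $L^\top=R$ and $F^\top=F$.

\begin{theorem}\label{thm:lfrk}{\rm\cite[Theorem~1.10]{W}}
The following relations hold, where $b=q^2$.
\begin{gather}
KL=bLK,\qquad KF=FK,\qquad KR=b^{-1}RK,\label{eq:k}\\
LF-bFL=(b^e-1)L,\qquad FR-bRF=(b^e-1)R,\label{eq:f}\\
\frac{b^2}{b+1}RL^2-LRL+\frac{b^{-1}}{b+1}L^2R=-b^{D+e-1}L,\label{eq:c1}\\
\frac{b^2}{b+1}R^2L-RLR+\frac{b^{-1}}{b+1}LR^2=-b^{D+e-1}R.\label{eq:c2}
\end{gather}
\end{theorem}

We comment on the earlier work.
The proof of Theorem \ref{thm:lsw} in \cite{W} begins with the irreducible $T$-modules already in hand.
Their thinness and intersection numbers are quoted from Terwilliger \cite[Example~6.1]{sub3}, and their Leonard systems are obtained from the work of Cerzo \cite{cerzo}.
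The type is then identified using the classification of Leonard systems \cite{LS99}.
Theorem \ref{thm:lsu} is proved there using split decompositions and the finite-dimensional $\Uq$-modules.
Theorem \ref{thm:lfrk} is proved separately, using the quads of a near polygon and the tridiagonal relations; it has since been applied in \cite{FMMM}.
Bernard, Cramp\'e, and Vinet \cite{BCV} found another route to the irreducible $T$-modules for the type $C_D(b)$ with $b$ prime.
They diagonalize an abelian group of automorphisms and reduce to subspace lattices.
This also gives the multiplicities, which we do not consider.
For nonbipartite $\Gamma$, Terwilliger \cite{nucleus} relates the modules with $r+t+d=D$ to the subspace lattice of $o$.

Our method is to split the base vertex into its points.
Each point $p$ of $o$ divides $X$ into just two parts, according to whether a vertex contains $p$.
A single count (Lemma \ref{lem:count}) describes $A$ with respect to this partition and produces a matrix $S_p$ that commutes with $T$.
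Summing over $p$ gives one identity, whose two homogeneous parts show that two explicit elements of $T$ are central.
This amounts to Theorem \ref{thm:lfrk}.
Schur's lemma and a first-order recurrence then give $A$ on any irreducible $T$-module as an explicit tridiagonal matrix.
The other theorems are read from that matrix.
Apart from (F1)--(F3) and general algebra, we quote only the existence of a split basis, which is needed to define the dual $q$-Krawtchouk type.

Several ingredients are borrowed.
The two central elements, and the formulas for $x,y,z$ in terms of $L,R,K$, appear in \cite[Sections~28, 30]{W} as consequences of the main theorems.
The idea of finding irreducible modules from relations between lowering and raising matrices is that of Terwilliger's uniform posets \cite{uniform}.
The link between dual $q$-Krawtchouk polynomials and tridiagonal elements of $\Uq$ goes back to Koornwinder \cite{koorn}.
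Our contribution is the argument of Sections \ref{sec:point} and \ref{sec:lfrk}, which we have not seen elsewhere, and the resulting short route to the theorems.

The sections are arranged as follows.
Sections \ref{sec:ls} and \ref{sec:uq} contain the linear algebra and the proof of Theorem \ref{thm:lsu}.
Section \ref{sec:point} contains the count.
Theorem \ref{thm:lfrk} is proved in Section \ref{sec:lfrk}, Theorem \ref{thm:lsw} in Section \ref{sec:mod}, and Theorems \ref{thm:uv}, \ref{thm:gen} in Section \ref{sec:std}.

\section{Leonard systems of dual $q$-Krawtchouk type}\label{sec:ls}

This section consists of definitions.
Let $\Phi$ be a Leonard system as in Definition \ref{def:ls}.
By \cite[Section~3]{LS99} there are a basis $\{s_i\}_{i=0}^d$ of $W$ and scalars $\{\varphi_i\}_{i=1}^d$ such that
\begin{equation}\label{eq:split}
As_i=\theta_is_i+s_{i+1},\qquad A^*s_i=\theta^*_is_i+\varphi_is_{i-1}\qquad(0\le i\le d),
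\end{equation}
where $s_{-1}=s_{d+1}=0$ and $\varphi_0=0$.
The vector $s_0$ spans $E^*_0W$ and determines the other $s_i$, so the $\varphi_i$ depend only on $\Phi$.
They form its {\em first split sequence}.
Reversing the order of $E_0,\ldots,E_d$ gives another Leonard system, whose first split sequence $\{\phi_i\}_{i=1}^d$ is called the {\em second split sequence} of $\Phi$.
Abbreviate
\[
g_i=(1-q^{2i})(1-q^{2i-2d-2}),
\]
so that $g_0=g_{d+1}=0$.

\begin{definition}\label{def:dqk}\rm\cite[Definition~11.1]{W}
We say that $\Phi$ has {\em dual $q$-Krawtchouk type} with parameters $h,h^*,\kappa,\kappa^*,\upsilon$ if $\kappa\kappa^*\upsilon\neq0$, the eigenvalues are given by (\ref{eq:eig}), and
\begin{equation}\label{eq:phi}
\varphi_i=\kappa\kappa^*q^{2d+2-4i}g_i,\qquad
\phi_i=\upsilon\kappa^*q^{2d+2-4i}g_i\qquad(1\le i\le d).
\end{equation}
(To compare with \cite{W}, use $q^{d+1-2i}g_i=(q^i-q^{-i})(q^{i-d-1}-q^{d+1-i})$.)
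\end{definition}

Until the end of Section \ref{sec:uq}, fix $d\geq 0$ and scalars $h,h^*,\kappa,\kappa^*,\upsilon$ with $\kappa\kappa^*\upsilon\ne0$.
Define $\theta_i,\theta^*_i,\varphi_i,\phi_i$ by (\ref{eq:eig}), (\ref{eq:phi}).
Assume that the $\theta_i$ are mutually distinct, and likewise the $\theta^*_i$.
Then for $1\le i\le d$ we have $q^{2i}\ne1$, so $g_i,\varphi_i,\phi_i$ are nonzero.

\begin{definition}\label{def:nf}\rm
A pair $A,A^*\in{\rm End}(W)$ has {\em normal form} with parameters $h,h^*,\kappa,\kappa^*,\upsilon$ if $W$ has a basis $\{w_i\}_{i=0}^d$ such that
\begin{equation}\label{eq:nf}
Aw_i=w_{i+1}+\bigl(h+(\kappa+\upsilon)q^{2i-d}\bigr)w_i+\kappa\upsilon g_iw_{i-1},\qquad A^*w_i=\theta^*_iw_i
\end{equation}
for $0\le i\le d$, where $w_{-1}=w_{d+1}=0$.
\end{definition}

\noindent
Exchanging $\kappa$ and $\upsilon$ leaves (\ref{eq:nf}) unchanged, while it turns $\theta_i$ into $\theta_{d-i}$ and $\varphi_i$ into $\phi_i$.
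This symmetry will supply the second half of several arguments.

\section{$\Uq$ and the normal form}\label{sec:uq}

In this section we show that the pairs with normal form are exactly those of dual $q$-Krawtchouk type, and we prove Theorem \ref{thm:lsu}.
As in \cite{ITW}, we subtract $z^{-1}$ from $x$ and $y$.
Put
\[
x_0=x-z^{-1},\qquad y_0=y-z^{-1}.
\]
The relations of Definition \ref{def:uq} are equivalent to
\begin{equation}\label{eq:rel}
zx_0z^{-1}=q^{-2}x_0,\qquad zy_0z^{-1}=q^2y_0,\qquad
\frac{qx_0y_0-q^{-1}y_0x_0}{q-q^{-1}}=1-z^{-2}.
\end{equation}
Indeed, the first two equations restate the two relations that involve $z$.
They make the terms linear in $x_0,y_0$ cancel in $qxy-q^{-1}yx$, which leaves the third.

\begin{lemma}\label{lem:unique}
Assume $q^4\ne1$.
Let $B,Z,G_1,G_2$ be linear maps on a vector space, with $G_1,G_2$ invertible and commuting with $Z$.
Then the space has at most one $\Uq$-module structure in which $z=Z$ and $G_1x+G_2y=B$.
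\end{lemma}

\begin{pf}
In such a structure $G_1x_0+G_2y_0=B-(G_1+G_2)Z^{-1}$.
By (\ref{eq:rel}), conjugation by $Z$ multiplies the two terms on the left by the distinct scalars $q^{-2}$ and $q^2$.
So both terms are determined, and hence so are $x,y$.
\end{pf}

\begin{lemma}\label{lem:exist}
Let $A,A^*$ have the normal form {\rm(\ref{eq:nf})}.
Then
\begin{equation}\label{eq:act}
zw_i=q^{d-2i}w_i,\qquad x_0w_i=\kappa^{-1}w_{i+1},\qquad y_0w_i=\kappa g_iw_{i-1}
\end{equation}
defines a $\Uq$-module structure on $W$, in which $A=h1+\kappa x+\upsilon y$ and $A^*=h^*1+\kappa^*z$.
\end{lemma}

\begin{pf}
The first two equations in (\ref{eq:rel}) are clear.
The third holds because $x_0y_0w_i=g_iw_i$, $y_0x_0w_i=g_{i+1}w_i$, and
$qg_i-q^{-1}g_{i+1}=(q-q^{-1})(1-q^{4i-2d})$.
The formulas for $A,A^*$ restate (\ref{eq:nf}).
\end{pf}

\begin{lemma}\label{lem:split}
If $A,A^*$ has normal form, then $W$ has a basis $\{s_i\}_{i=0}^d$ that satisfies {\rm(\ref{eq:split})}.
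\end{lemma}

\begin{pf}
Use the module structure of Lemma \ref{lem:exist}.
Define $s_0=w_0$ and $s_{i+1}=\kappa(x-q^{d-2i})s_i$ for $0\le i\le d$.
Then $s_i\in w_i+{\rm span}\{w_0,\ldots,w_{i-1}\}$, so $\{s_i\}_{i=0}^d$ is a basis.
In the basis $\{w_i\}_{i=0}^d$ the map $x$ is triangular with diagonal entries $q^{-d},q^{2-d},\ldots,q^d$.
Hence $s_{d+1}=0$ by the Cayley--Hamilton theorem.

We now use a standard shift of eigenvalues (compare \cite[Lemmas~6.2, 6.3]{qinv}).
We have $yx=q^2xy+1-q^2$ and $yz=q^{-2}zy+1-q^{-2}$.
So if $ys=\lambda s$ with $\lambda\ne0$, then
\[
y(x-\lambda^{-1})s=q^2\lambda(x-\lambda^{-1})s,\qquad
y(z-\lambda^{-1})s=q^{-2}\lambda(z-\lambda^{-1})s.
\]
Since $ys_0=q^{-d}s_0$, the first equation gives $ys_i=q^{2i-d}s_i$ for $0\le i\le d$.
Therefore $As_i=(h+\kappa x+\upsilon y)s_i=\theta_is_i+s_{i+1}$.
These $d+1$ eigenvalues of $y$ are distinct, so for $1\le i\le d$ the second equation shows that
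\[
(z-q^{d-2i})s_i=q^{d-2i}(zy-1)s_i=q^{d-2i}zy_0s_i
\]
is a multiple of $s_{i-1}$.
By (\ref{eq:act}) its $w_{i-1}$-coordinate is $\kappa q^{2d+2-4i}g_i=\varphi_i/\kappa^*$.
Therefore $A^*s_i=\theta^*_is_i+\varphi_is_{i-1}$.
Finally $A^*s_0=\theta^*_0s_0$.
\end{pf}

\begin{proposition}\label{prop:nf}
For $A,A^*\in{\rm End}(W)$ and the parameters fixed above, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] The pair $A,A^*$ has normal form.
\item[\rm(ii)] The maps $A$ and $A^*$ have eigenvalues $\{\theta_i\}_{i=0}^d$ and $\{\theta^*_i\}_{i=0}^d$, and with the corresponding primitive idempotents they form a Leonard system of dual $q$-Krawtchouk type with these parameters.
\end{enumerate}
\end{proposition}

\begin{pf}
Assume (i).
Lemma \ref{lem:split} gives the eigenvalues.
The conditions on $E^*_iAE^*_j$ are visible in (\ref{eq:nf}).
By (\ref{eq:split}) the span $W_j$ of $s_j,\ldots,s_d$ equals $E_jW+\cdots+E_dW$.
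For $1\le j\le d$ we have $A^*W_j\subseteq W_{j-1}$, and $A^*W_j\not\subseteq W_j$ because $\varphi_j\ne0$.
So $E_iA^*E_j$ is zero for $i<j-1$ and nonzero for $i=j-1$.
Exchanging $\kappa,\upsilon$ reverses the order of the $E_i$, so $E_iA^*E_j$ is also zero for $i>j+1$ and nonzero for $i=j+1$.
Thus we have a Leonard system.
Lemma \ref{lem:split}, applied before and after the exchange, shows that its split sequences are (\ref{eq:phi}).

Assume (ii).
Then $A,A^*$ satisfy (\ref{eq:split}) in some basis.
By Lemma \ref{lem:split} so does the pair defined by (\ref{eq:nf}) on $\C^{d+1}$.
The two pairs are therefore isomorphic, which gives (i).
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:lsu}]
The relations of $\Uq$ are unchanged when $x,y,z$ are all negated, so we may take $\epsilon=1$.
By Proposition \ref{prop:nf} the pair $A,A^*$ has normal form.
Lemma \ref{lem:exist} gives structure (i), and after exchanging $\kappa,\upsilon$ it gives structure (ii).
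If $q^4\ne1$ then both are unique by Lemma \ref{lem:unique}.
Otherwise $q^2=-1$, and $d\le1$ since the $\theta^*_i$ are distinct.
For $d=0$ the equations (\ref{eq:rel}) force $x_0=y_0=0$, so uniqueness holds in this case too.
\end{pf}

\begin{note}\label{note:exc}\rm
Suppose $d=1$ and $q^2=-1$.
Then (\ref{eq:rel}) is symmetric in $x_0,y_0$.
Replace the pair $(x_0,y_0)$ of (\ref{eq:act}) by the different pair $(\upsilon\kappa^{-1}y_0,\,\kappa\upsilon^{-1}x_0)$.
This preserves both (\ref{eq:rel}) and $\kappa x_0+\upsilon y_0$, so the exception in Theorem \ref{thm:lsu} is necessary.
\end{note}

\begin{note}\rm
The arguments of this section are valid over any field that contains $q$ and the five parameters.
\end{note}

\section{A dual polar graph seen from a point}\label{sec:point}

From here on we work with the dual polar graph $\Gamma$, and $h,h^*,\kappa,\kappa^*,\upsilon$ are as in (F3).
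Abbreviate
\[
B=A-hI,\qquad m=b^{D+e-1}.
\]
Let $\perp$ denote orthogonality for the form (for its associated bilinear form in the quadratic case).
An isotropic subspace is orthogonal to itself, and the sum of two mutually orthogonal isotropic subspaces is isotropic.
For an isotropic subspace $H$, let $X_H$ denote the set of vertices containing $H$.
A {\em point} is an isotropic subspace of dimension one.
Throughout this section fix a point $p$.
We start with the classical projection onto $X_p$; see for example \cite{cameron}.

\begin{lemma}\label{lem:proj}
Let $v\in X\setminus X_p$.
Then $v\cap p^\perp$ is a hyperplane of $v$, and $v'=p+(v\cap p^\perp)$ is the only neighbor of $v$ in $X_p$.
\end{lemma}

\begin{pf}
Since $v$ is maximal, $p+v$ is not isotropic, so $v\not\subseteq p^\perp$.
Hence $v\cap p^\perp$ is a hyperplane of $v$, and $v'$ is a vertex adjacent to $v$.
If $u\in X_p$ is adjacent to $v$, then $u\cap v\subseteq v\cap p^\perp$.
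These spaces have equal dimension, so $u=v'$.
\end{pf}

\begin{definition}\rm
Let $P=P_p$ denote the diagonal projection onto the span of the $\hat v$ with $v\in X_p$.
Define $N=N_p$ and $S=S_p$ by
\[
N=PA(I-P)=PB(I-P),\qquad S=mP+N^\top N.
\]
\end{definition}

\noindent
By Lemma \ref{lem:proj}, $N\hat v=\widehat{v'}$ for $v\notin X_p$, while $N\hat v=0$ for $v\in X_p$.

\begin{lemma}\label{lem:count}
We have $NB=bPBN+mP$.
\end{lemma}

\begin{pf}
Since $PN=N$ and $(1-b)h=b^e-1$, the claim is equivalent to
\[
NA=bPAN+(b^e-1)N+mP.
\]
We apply both sides to $\hat v$ for a vertex $v$.
The neighbors of $v$ are partitioned by the sets $X_H\setminus\{v\}$, where $H$ runs over the hyperplanes of $v$.
By (F1) each of these sets has $b^e$ elements.

\smallskip\noindent
Case $v\in X_p$.
Exactly $b^{D-1}$ hyperplanes of $v$ do not contain $p$.
So $v$ has $m$ neighbors $u$ outside $X_p$, and each has $u'=v$.
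Both sides give $m\hat v$.

\smallskip\noindent
Case $v\notin X_p$.
Put $H_0=v\cap p^\perp$.
The set $X_{H_0}\setminus\{v\}$ consists of $v'$ and $b^e-1$ further vertices, which lie outside $X_p$ and are adjacent to $v'$.
It therefore contributes $(b^e-1)\widehat{v'}=(b^e-1)N\hat v$ to $NA\hat v$.

Now let $H\neq H_0$ be a hyperplane of $v$.
Then $H'=p+(H\cap H_0)$ is a hyperplane of $v'$.
Let $u\in X_H$.
As $H\not\subseteq p^\perp$, we have $u\notin X_p$ and
\[
u=H+(u\cap p^\perp)\subseteq H+(u'\cap H^\perp).
\]
The space on the right is isotropic, so it equals $u$.
Thus $u\mapsto u'$ is injective on $X_H$.
Its image lies in $X_{H'}$, which has the same size as $X_H$.
So it maps $X_H\setminus\{v\}$ bijectively onto $X_{H'}\setminus\{v'\}$.

Each hyperplane of $v'$ containing $p$ is $p+J$ for a unique hyperplane $J$ of $H_0$, and $J$ lies in exactly $b$ hyperplanes $H\ne H_0$ of $v$.
Hence, as $H$ varies, each neighbor of $v'$ in $X_p$ is obtained exactly $b$ times.
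The total contribution is $bPA\widehat{v'}=bPAN\hat v$.
Since $P\hat v=0$, the two sides agree.
\end{pf}

\begin{lemma}\label{lem:S}
The matrix $S$ commutes with $A$, and
\begin{equation}\label{eq:local}
NB-bBN=(b+1)mP-bS.
\end{equation}
\end{lemma}

\begin{pf}
Using $PB=PBP+N$, $N^\top P=N^\top$, and Lemma \ref{lem:count}, we get
\[
SB=mPBP+m(N+N^\top)+bN^\top BN.
\]
This matrix is symmetric, as are $S$ and $B$.
Therefore $SB=BS$.
Next, $BN=BPN=PBN+N^\top N$.
So Lemma \ref{lem:count} gives $NB-bBN=mP-bN^\top N$, which is (\ref{eq:local}).
\end{pf}

\begin{note}\rm
Here is the meaning of $S$.
Multiplying the equation of Lemma \ref{lem:count} on the right by $P$ gives $NN^\top=mP$.
So $m^{-1}S$ is the orthogonal projection onto $PV+APV$, and the first assertion of Lemma \ref{lem:S} says that this subspace is invariant under $A$.
\end{note}

\section{The matrices $L,F,R,K$ and two central elements}\label{sec:lfrk}

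We now sum (\ref{eq:local}) over the points of the base vertex $o$, and deduce Theorem \ref{thm:lfrk}.
The relations (\ref{eq:k}) are immediate from the definitions, and we use them freely.

\begin{lemma}\label{lem:sum}
For each point $p\subseteq o$ the matrix $S_p$ commutes with every element of $T$.
Moreover
\[
\sum_{p\subseteq o}P_p=\frac{b^DK-I}{b-1},\qquad\qquad \sum_{p\subseteq o}N_p=b^DLK.
\]
\end{lemma}

\begin{pf}
By (F2) the $(v,v)$-entry of $b^DK$ is $|o\cap v|$, the number of vectors in $o\cap v$.
This gives the first sum.

The $(u,v)$-entry of $N_p$ is $1$ if $u,v$ are adjacent and $p$ lies in $u$ but not in $v$.
Otherwise it is $0$.
Suppose it is $1$ for some $p\subseteq o$.
Then $o\cap v\subseteq v\cap p^\perp\subseteq u$ by Lemma \ref{lem:proj}, so $o\cap v$ is properly contained in $o\cap u$.
Hence $\partial(o,u)=\partial(o,v)-1$, that is, $L_{uv}=1$.
The number of points of $o$ in $u$ but not in $v$ is then $(|o\cap u|-|o\cap v|)/(b-1)=|o\cap v|$.
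Conversely, if $L_{uv}=1$ then $\dim(o\cap u)>\dim(o\cap v)$, so there is such a point.
This gives the second sum.

We have also shown that $N_p$ lowers the distance from $o$ by one.
So $N_p^\top N_p$ preserves each $E^*_iV$, and $S_p$ commutes with $A^*$.
It commutes with $A$ by Lemma \ref{lem:S}.
\end{pf}

\begin{definition}\rm
Define the symmetric matrices
\[
F_0=F-hI,\qquad M=LR-b^2RL-\alpha I,\qquad\mbox{where}\quad\alpha=\frac{b^{D+e}(b+1)}{b-1}.
\]
\end{definition}

\begin{proposition}\label{prop:central}
We have $LF_0=bF_0L$ and $LM=bML$.
The matrices $F_0K$ and $MK$ are central in $T$.
\end{proposition}

\begin{pf}
Sum (\ref{eq:local}) over $p\subseteq o$ and divide by $b^D$.
By Lemma \ref{lem:sum},
\[
LKB-bBLK=b^{-1}\alpha K+C,
\]
where $C$ is a linear combination of $I$ and the $S_p$, and so commutes with every element of $T$.
Substitute $B=L+F_0+R$ and move $K$ to the right.
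The terms in $L^2$ cancel, leaving
\[
(LF_0-bF_0L)K+b^{-1}MK=C.
\]
The first term lowers the distance from $o$ by one, while $MK$ and $C$ preserve each $E^*_iV$.
Hence $LF_0=bF_0L$ and $MK=bC$.
Thus $MK$ is central, and $LMK=MKL=bMLK$ gives $LM=bML$.
Finally, $F_0K$ commutes with $F$ and $K$, with $L$ because $LF_0=bF_0L$, and with $R$ by transposition.
\end{pf}

\noindent
In the notation of \cite[Section~28]{W}, these central elements are $C_0$ and $-b(b+1)C_1$.

\bigskip
\begin{pf}[Proof of Theorem \ref{thm:lfrk}]
Since $(1-b)h=b^e-1$, the equation $LF_0=bF_0L$ is the first relation in (\ref{eq:f}).
The equation $LM=bML$ reads
\[
b^3RL^2-b(b+1)LRL+L^2R=-(b+1)b^{D+e}L,
\]
and division by $b(b+1)$ gives (\ref{eq:c1}).
The second relation in (\ref{eq:f}) and the relation (\ref{eq:c2}) are the transposes of these two.
\end{pf}

\section{The irreducible $T$-modules}\label{sec:mod}

In this section we show that $A,A^*$ has normal form on each irreducible $T$-module.
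Fix such a module $W$, with endpoint $r$, dual endpoint $t$, and diameter $d$.
Choose a nonzero $w_0\in E^*_rW$.
Put $w_i=R^iw_0$ for $i\ge0$, and $w_{-1}=0$.
Thus $Kw_i=b^{-r-i}w_i$.

\begin{lemma}\label{lem:module}
The vectors $\{w_i\}_{i=0}^d$ form a basis of $W$, and $w_{d+1}=0$.
There is a real number $\sigma$ such that
\[
F_0w_i=\sigma b^iw_i,\qquad Lw_i=\kappa\upsilon g_iw_{i-1}\qquad(0\le i\le d).
\]
\end{lemma}

\begin{pf}
By Proposition \ref{prop:central} and Schur's lemma, $F_0K$ and $MK$ act on $W$ as scalars.
So there are $\sigma,\mu\in\C$ with $F_0w_i=\sigma b^iw_i$ and $Mw_i=\mu b^iw_i$ for all $i\ge0$.
Being an eigenvalue of the real symmetric matrix $F_0$, the number $\sigma$ is real.

We have $Lw_0=0$ by the definition of $r$, and
\[
Lw_{i+1}=LRw_i=b^2RLw_i+(\alpha+\mu b^i)w_i
\]
by the definition of $M$.
By induction, for all $i\geq 0$,
\[
Lw_i=f(b^i)w_{i-1},\qquad\mbox{where}\quad
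f(\lambda)=\alpha\,\frac{\lambda^2-1}{b^2-1}+\mu\,\frac{\lambda^2-\lambda}{b^2-b}.
\]
The span of the $w_i$ is therefore invariant under $L,F,R,K$, and so equals $W$.
The nonzero $w_i$ form an initial segment and lie in distinct eigenspaces of $K$.
By the definition of $d$ they are $w_0,\ldots,w_d$.

Now $w_{d+1}=0$ and $w_d\neq0$ force $f(b^{d+1})=0$.
Also $f(1)=0$ and $f(0)=-b^{D+e}/(b-1)^2=\kappa\upsilon$.
As $f$ has degree at most two, $f(\lambda)=\kappa\upsilon(1-\lambda)(1-b^{-d-1}\lambda)$.
Thus $f(b^i)=\kappa\upsilon g_i$.
\end{pf}

\begin{proposition}\label{prop:module}
In the basis $\{w_i\}_{i=0}^d$, the pair $A|_W,A^*|_W$ has normal form with parameters $h,h^*,\kappa_W,\kappa^*_W,\upsilon_W$, where
\[
\kappa_W=\kappa q^{D-d-2t},\qquad \kappa^*_W=\kappa^*q^{D-d-2r},\qquad \upsilon_W=\upsilon q^{d-D+2t}.
\]
The corresponding primitive idempotents are $\{E_{t+i}|_W\}_{i=0}^d$ and $\{E^*_{r+i}|_W\}_{i=0}^d$.
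\end{proposition}

\begin{pf}
The assertions about $A^*$ hold by (F3), since $w_i\in E^*_{r+i}V$.
For a real number $\tau$ put $\tilde\kappa=\kappa q^{D-d}b^{-\tau}$ and $\tilde\upsilon=\upsilon q^{d-D}b^{\tau}$.
Then
\[
\tilde\kappa\tilde\upsilon=\kappa\upsilon,\qquad\quad
(\tilde\kappa+\tilde\upsilon)q^{-d}=\frac{b^{D+e-d-\tau}-b^\tau}{b-1}.
\]
The last expression takes every real value, so we may choose $\tau$ to make it equal to $\sigma$.
By Lemma \ref{lem:module}, the matrix $A=R+hI+F_0+L$ then acts as in (\ref{eq:nf}), with $\tilde\kappa,\tilde\upsilon$ in place of $\kappa,\upsilon$.
We have
\[
h+\tilde\kappa q^{d-2i}+\tilde\upsilon q^{2i-d}=\vartheta(\tau+i),\qquad\mbox{where}\quad
\vartheta(\xi)=h+\frac{b^{D+e-\xi}-b^\xi}{b-1}.
\]
The function $\vartheta$ is strictly decreasing on $\mathbb R$.
So the numbers $\vartheta(\tau+i)$ $(0\le i\le d)$ are distinct, and by Proposition \ref{prop:nf} they are the eigenvalues of $A|_W$.
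By (F3) the eigenvalue of $A$ on $E_jV$ is $\vartheta(j)$.
Hence the indices $j$ with $E_jW\ne0$ are exactly $\tau,\tau+1,\ldots,\tau+d$.
In particular $\tau=t$, and the assertions about $A$ follow.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:lsw}]
Apply Proposition \ref{prop:nf} to the pair in Proposition \ref{prop:module}.
\end{pf}

\section{The two actions of $\Uq$ on the standard module}\label{sec:std}

It remains to write the maps (\ref{eq:act}) in a way that does not depend on $W$.
Define the following invertible elements of $T$:
\[
G_1=\kappa\Upsilon^{-1}\Psi,\qquad G_2=\upsilon\Upsilon\Psi^{-1},\qquad Z=q^D\Upsilon\Psi K.
\]
The first two are central.
With the notation of Section \ref{sec:mod}, they act on $W$ as $\kappa_W$ and $\upsilon_W$, and $Zw_i=q^{d-2i}w_i$.

\bigskip
\begin{pf}[Proof of Theorem \ref{thm:uv}]
The equations in (i) say that $z=Z$ and $G_1x+G_2y=B$.
Since $q^4=b^2\ne1$, Lemma \ref{lem:unique} shows that at most one module structure satisfies them.
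For existence, let $x,y,z$ act on $V$ by
\begin{equation}\label{eq:xyz}
x=Z^{-1}+G_1^{-1}R,\qquad y=Z^{-1}+G_2^{-1}L,\qquad z=Z.
\end{equation}
Let $W$ be an irreducible $T$-module.
By Lemma \ref{lem:module} and $\kappa\upsilon=\kappa_W\upsilon_W$,
\[
G_1^{-1}Rw_i=\kappa_W^{-1}w_{i+1},\qquad G_2^{-1}Lw_i=\kappa_Wg_iw_{i-1}.
\]
So (\ref{eq:xyz}) restricts to the action (\ref{eq:act}) for the normal form in Proposition \ref{prop:module}.
By Lemma \ref{lem:exist}, the relations of $\Uq$ and the equations in (i) hold on $W$.
They hold on $V$ because $V$ is a sum of irreducible $T$-modules.
For (ii), exchange $G_1$ with $G_2$ and $\kappa_W$ with $\upsilon_W$ throughout.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:gen}]
The matrices in (\ref{eq:xyz}) and $Z^{-1}$ lie in $T$, and this remains true when $G_1,G_2$ are exchanged.
So either image lies in $T$, as do $\Upsilon^{\pm1},\Psi^{\pm1}$.
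By Theorem \ref{thm:uv} the subalgebra generated by the image and $\Upsilon^{\pm1},\Psi^{\pm1}$ contains $A$ and $A^*$.
It is therefore all of $T$.
\end{pf}

\end{document}
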